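\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathsf{E}}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tsp}{\mathrm{\scriptscriptstyle T}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Likelihood inference in spatial autoregressions\\ with strongly dominant units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give distribution theory for spatial autoregressions that places no condition on the column sums of the weight matrix. It covers networks in which some units influence a fixed share of all others, a case left open by existing results. The maximum likelihood estimator need not be asymptotically normal there, but we show that standardizing by observed information restores normality. With normal errors, the approximation error for the score statistic has a finite-sample bound, governed mainly by the size of the square of one matrix relative to the information. When the bound vanishes, Wald and likelihood ratio statistics have their usual limits too. For non-negative weights and no regressors, the same condition is necessary and sufficient for asymptotic normality conditionally on the observed information. For bounded row sums we also treat non-normal errors. The results hold for all weight matrices with real eigenvalues, and for all non-negative ones when the spatial parameter is non-negative.
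\end{abstract}

\section{Introduction}

Spatial autoregressions are a standard tool for measuring how outcomes spread between regions, firms, or individuals. Their large-sample theory was developed with geographical data in mind, where no unit has much influence on the whole. Economic and social networks are often different. A few suppliers may serve most industries \citep{acemoglu}, and a few people may be followed by much of a population. Averaging over the network then does not remove the shocks to those units, and the central limit theorems behind routine inference can fail.

Let $W\in\R^{n\times n}$ be a known weight matrix with zero diagonal, and let $X\in\R^{n\times p}$ be a non-stochastic matrix of rank $p<n$, where $p=0$ is allowed. The response $Y\in\R^n$ satisfies
\begin{equation}\label{eq:model}
Y=\lambda WY+X\beta+\sigma\eps,
\end{equation}
where $\sigma>0$ and the elements of $\eps$ are independent and identically distributed with mean zero and variance one. The goal is inference on $\lambda$, with $\beta$ and $\sigma$ unknown. The $j$th column sum of $W$ measures the influence of unit $j$. If the row sums are bounded, it can be of order $n^\delta$ for any $\delta\in[0,1]$. The unit is called dominant if $\delta>0$ and strongly dominant if $\delta=1$.

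The central limit theorem of \citet{kp} and the likelihood theory of \citet{lee} assume bounded row and column sums. \citet{olejnik} relax this to a bounded spectral norm. \citet{py} introduced dominant units into the model and proved asymptotic normality of moment estimators for $\delta<1/2$. \citet{lyy} reached $\delta<1$, for both quasi-likelihood and moment estimators. All these conditions ensure that no direction in $\R^n$ contributes a noticeable part of the variance of the estimating equations. That is false in general when $\delta=1$, and to our knowledge no general distribution theory has been available for this case.

We show that the column-sum condition can be dropped. The score for $\lambda$ is essentially a quadratic form $\eps^\tsp H\eps$ plus a linear term, where $H$ is not symmetric. With $p=0$, the earlier conditions make $\|H\|/\|H\|_F$ small, where $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ the Frobenius norm. We find that, once the score is standardized by observed information, the relevant ratio is instead
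\begin{equation}\label{eq:ratio}
\|H^2\|_F/\|H\|_F^2 .
\end{equation}
This is never larger than $\|H\|/\|H\|_F$, and it can be zero when the latter equals one. Theorem~\ref{thm:finite} is a finite-sample bound in terms of \eqref{eq:ratio} and its counterpart with regressors. Theorem~\ref{thm:lik} extends the normal approximation to Wald and likelihood ratio statistics, Theorem~\ref{thm:nec} gives a converse, and Theorem~\ref{thm:nonnormal} allows non-normal errors for every $\delta\le1$.

Several ingredients have precedents. The case for observed information goes back to \citet{eh}. Gaussian integration by parts was used to obtain mixed normal limits by \citet{nn} and \citet{nnp}; we combine it with Stein's method for a self-normalized statistic. The criterion for a unimodal likelihood in Lemma~\ref{lem:basic} is due to \citet{hm}, who also study the exact distribution of the estimator under normality. Non-normal errors are handled by the replacement method for polynomials \citep{rotar,moo}, applied only to units with little influence.

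\section{Background on inference with dominant units}

Two elementary networks show what a general theory has to distinguish. In both, $p=0$ and $\eps\sim\rN(0,I_n)$.

\begin{example}\label{ex:star}
Let every unit but the first follow unit one, so that $Y_1=\sigma\eps_1$ and $Y_i=\lambda Y_1+\sigma\eps_i$ for $i\ge2$. The Fisher information for $\lambda$ is $n-1$. With $Z=(n-1)^{-1/2}\sum_{i\ge2}\eps_i$, the maximum likelihood estimator satisfies
\[
(n-1)^{1/2}(\hat\lambda-\lambda)=Z/\eps_1,
\]
which is Cauchy. The interval $\hat\lambda\pm1.96(n-1)^{-1/2}$ thus has coverage $(2/\pi)\arctan(1.96)\approx0.70$ for every $n\ge2$. The score divided by $(n-1)^{1/2}$ is not asymptotically normal either, since it equals $Z\eps_1+o_p(1)$. However, the observed information is approximately $(n-1)\eps_1^2$. Standardizing either quantity by it gives $\operatorname{sign}(\eps_1)Z+o_p(1)$, whose limit is standard normal and independent of $\eps_1$.
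\end{example}

\begin{example}\label{ex:chain}
Let each unit follow its predecessor, so that \eqref{eq:model} is a first-order autoregression started at zero, and let $\lambda=1$. The observed information is again random in the limit. Now standardizing by it gives the non-normal law of \citet{df}.
\end{example}

In Example~\ref{ex:star}, $H=W$. In Example~\ref{ex:chain}, $H$ has ones below the diagonal and zeros elsewhere. The ratio $\|H\|/\|H\|_F$ stays away from zero in both cases, so it cannot tell them apart. By contrast, \eqref{eq:ratio} is zero in the first and tends to $3^{-1/2}$ in the second. Informally, a random amount of information is harmless if the errors that determine it are nearly distinct from those that drive the score, and $H^2$ measures their overlap.

\section{Model and test-statistic}\label{sec:model}

Write $\rho(\cdot)$ for the spectral radius and $\|\cdot\|_\infty$ for the largest absolute row sum. For vectors, $\|\cdot\|$ is the Euclidean norm. We assume throughout that $\lambda\in\Lambda$, in one of two settings.
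\begin{itemize}
\item[(R)] The eigenvalues $\omega_1,\dots,\omega_n$ of $W$ are real, and $\Lambda=\{\lambda:\lambda\omega_i<1\text{ for all }i\}$.
\item[(N)] The elements of $W$ are non-negative, and $\Lambda=\{\lambda\ge0:\lambda\rho(W)<1\}$.
\end{itemize}
Setting (R) includes all undirected networks, with or without row normalization. Setting (N) includes all directed ones.

Let $P$ be the orthogonal projection onto the column space of $X$, and $M=I_n-P$. Maximizing the normal log-likelihood over $\beta$ and $\sigma$ leaves, up to a constant,
\[
\ell(\lambda)=\log\det(I_n-\lambda W)-\frac n2\log\|M(I_n-\lambda W)Y\|^2 .
\]
Suppressing dependence on the parameters, define
\[
G=W(I_n-\lambda W)^{-1},\quad \gamma=\tr(G)/n,\quad H=G-\gamma I_n,\quad B=MH,\quad m=BX\beta/\sigma .
\]
Let also $r=M(I_n-\lambda W)Y$, $d=MWY-\gamma r$, and $\hat\sigma^2=\|r\|^2/n$. The score, the information we standardize by, and the test-statistic are
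\begin{equation}\label{eq:stat}
S=\ell'(\lambda)=r^\tsp d/\hat\sigma^2,\qquad J=\|d\|^2/\hat\sigma^2+\tr(H^2),\qquad T=S/J^{1/2}.
\end{equation}
They depend only on the data and $\lambda$. We write $T(\lambda)$, for example, when the argument matters; otherwise it is the true value. The following lemma justifies calling $J$ the observed information. All proofs are in the Appendix.

\begin{lemma}\label{lem:basic}
(i) For every $\lambda\in\Lambda$, $\tr(H^2)\ge0$ and $|\gamma|\le\rho(H)$. In setting (N), also $0\le\gamma\le n^{-1/2}\|H\|_F$.
(ii) If $MY$ and $MWY$ are linearly independent, then any stationary point of $\ell$ in $\Lambda$ is its unique maximizer over $\Lambda$, and $\ell''=-J<0$ at that point.
\end{lemma}

At the true parameter, $r=\sigma M\eps$ and $d=\sigma(m+B\eps)$. The natural scale for $J$ is therefore
\[
\I=\|m\|^2+\|B\|_F^2+\tr(H^2),
\]
which we assume is positive. This is the efficient Fisher information for $\lambda$ under normality, less $\|PH\|_F^2$. The subtracted term accounts for shocks that cannot be told apart from a change in $\beta$. Our bounds are in terms of
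\begin{equation}\label{eq:kappa}
\kappa=\frac{\|H^2\|_F+\|B^2\|_F+\|Bm\|}{\I}+\sum_{k=1}^3\frac{|\tr(H^k)-\tr(B^k)|}{\I^{k/2}}+\frac{p+n^{1/2}}{n}.
\end{equation}
The second and third terms are the costs of estimating $\beta$ and $\sigma$. If $p=0$, then $\kappa=2\|H^2\|_F/\I+n^{-1/2}$ and $\|H\|_F^2\le\I\le2\|H\|_F^2$, so $\kappa$ is essentially \eqref{eq:ratio}.

\section{Approximate distributions}

\subsection{Finite-sample bounds and asymptotic normality}

We begin with a normal approximation for self-normalized quadratic forms. Here $\Phi$ is the standard normal distribution function. Unless stated otherwise, $C$ is an absolute constant that may change between occurrences.

\begin{lemma}\label{lem:stein}
Let $Z\sim\rN(0,I_N)$ and $U=m+BZ$ for any $m\in\R^N$ and $B\in\R^{N\times N}$. Suppose $V=\|U\|^2+c$, with $c\ge0$, has mean one. Then $\pr(V\le x)\le(ex)^{1/2}$ for all $x>0$. Moreover, let
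\[
T_0=\{Z^\tsp U-\tr(B)\}/V^{1/2},\qquad \Delta\ge\|B^2\|_F+\|Bm\|+|\tr(B^2)-c| .
\]
Then, for every continuously differentiable $\chi:(0,\infty)\to[0,1]$ with $|x\chi'(x)|\le1$,
\[
\sup_{z\in\R}\big|\E[\chi(V)\{1(T_0\le z)-\Phi(z)\}]\big|\le C\Delta^{1/3}.
\]
\end{lemma}

The lemma does not require $V$ to be concentrated. Taking $\chi=1$ gives a normal approximation for $T_0$, and other choices show that $T_0$ is nearly independent of $V$.

\begin{theorem}\label{thm:finite}
If $\eps\sim\rN(0,I_n)$, then $\sup_{z\in\R}|\pr(T\le z)-\Phi(z)|\le C\kappa^{1/3}$.
\end{theorem}

In asymptotic statements $n\to\infty$, and $W$, $X$, $p$, $\lambda$, $\beta$, and $\sigma$ may all vary with $n$. The conclusions are hence uniform over any class of designs and parameters on which the conditions hold uniformly. We say $T$ is \emph{asymptotically conditionally normal} if $(T,J/\I)$ is tight in $\R\times(0,\infty)$ and, under each weak limit point, the first coordinate is standard normal and independent of the second.

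\begin{theorem}\label{thm:lik}
Suppose $\eps\sim\rN(0,I_n)$ and $\kappa\to0$. Then $T$ is asymptotically conditionally normal. Suppose in addition that (R) holds, or that (N) holds and $\lambda\I^{1/2}\to\infty$. Then, with probability tending to one, $\ell$ has a unique maximizer $\hat\lambda$ over $\Lambda$, and
\begin{equation}\label{eq:equiv}
J(\hat\lambda)^{1/2}(\hat\lambda-\lambda)=T+o_p(1),\qquad 2\{\ell(\hat\lambda)-\ell(\lambda)\}=T^2+o_p(1).
\end{equation}
Moreover, $\I^{1/2}(\hat\lambda-\lambda)\to\rN(0,1)$ in distribution if and only if $\|B\|^2/\I\to0$.
\end{theorem}

Thus, Wald and likelihood ratio intervals remain valid in settings where the estimator itself has a non-normal limit. The condition $\lambda\I^{1/2}\to\infty$ only keeps $\lambda$ away from the endpoint zero of $\Lambda$, and the score statistic does not need it.

The theorem also applies to the chain in Example~\ref{ex:chain} with a fixed $|\lambda|>1$. There $\|H^2\|_F\le n^2|\lambda|^n$ and $\|H\|_F\ge|\lambda|^{n-2}$, so we recover the normal limit of the studentized estimator in an explosive autoregression \citep{anderson}. The next result shows that the condition on \eqref{eq:ratio} cannot be weakened.

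\begin{theorem}\label{thm:nec}
Suppose $\eps\sim\rN(0,I_n)$, $p=0$, and (N) holds. Then $T$ is asymptotically conditionally normal if and only if $\|H^2\|_F/\|H\|_F^2\to0$.
\end{theorem}

\subsection{Networks with bounded row sums}

We next bound $\kappa$ by more familiar quantities. For a constant $c_1>1$, consider the conditions
\begin{equation}\label{eq:rows}
\|W\|_\infty\le1,\qquad |\lambda|\le1-1/c_1,\qquad \max_iP_{ii}\le c_1/n,\qquad \|X\beta\|_\infty\le c_1\sigma .
\end{equation}
The first holds for every row-normalized network, and the last two are the usual requirement of bounded, non-collinear regressors. None involves the columns of $W$. In the rest of this section, $C$ may depend on $c_1$.

\begin{proposition}\label{prop:kappa}
(i) If $x=(p+1)\|H\|/\I^{1/2}\le1$, then $\kappa\le6x+(p+n^{1/2})/n$.

(ii) If \eqref{eq:rows} holds and $\I\ge1$, then $\kappa\le Cn^{1/2}/\I$.

(iii) If \eqref{eq:rows} and (N) hold, $p=0$, $\lambda\ge1/c_1$, and $\|W\|_F\ge1$, then $\kappa\le C\log(n)/\|W\|_F$.
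\end{proposition}

Part (i) covers the regime of earlier work. For example, suppose $p$ is fixed, $\I$ is of order $n$, and $G$ has bounded row sums and column sums of order $n^\delta$. Then $\|H\|^2=O(n^\delta)$, and (i) applies exactly when this bound is $o(n)$, that is, for $\delta<1$. Part (ii) gives $\kappa=O(n^{-1/2})$ whatever the value of $\delta$ and the number of dominant units.

Let $\mathbb{C}(\alpha)=\{\lambda\in\Lambda:|T(\lambda)|\le\Phi^{-1}(1-\alpha/2)\}$. The following is immediate from Theorem~\ref{thm:finite} and part (ii).

\begin{corollary}
If $\eps\sim\rN(0,I_n)$ and \eqref{eq:rows} holds, then for every $\alpha\in(0,1)$,
\[
|\pr\{\lambda\in\mathbb{C}(\alpha)\}-(1-\alpha)|\le C(n^{1/2}/\I)^{1/3}.
\]
\end{corollary}

To interpret part (iii), suppose unit $i$ gives equal weight $1/k_i$ to each of $k_i$ others. Then $\|W\|_F^2=\sum_i1/k_i$. Without regressors and for fixed $\lambda\in(0,1)$, Theorem~\ref{thm:lik} therefore applies to every such network with $\sum_i1/k_i$ of larger order than $\log^2n$. It does not matter who follows whom.

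\subsection{Non-normal errors}

Without normality, the variance of the score involves third and fourth moments. Let $b\in\R^n$ be the diagonal of $B$, let $\hat\mu_k=n^{-1}\sum_i(r_i/\hat\sigma)^k$, and define
\[
\tilde J=J+2\hat\mu_3b^\tsp d/\hat\sigma+(\hat\mu_4-3)\|b\|^2 .
\]
Like $J$, this can be computed from the data at any $\lambda$.

\begin{theorem}\label{thm:nonnormal}
Suppose (N) and \eqref{eq:rows} hold with $c_1$ fixed, and $\I/n^{1/2}\to\infty$. Suppose the errors have a fixed continuous distribution function and a finite moment of some order greater than four. Then $\pr(\tilde J>0)\to1$ and $S/\tilde J^{1/2}\to\rN(0,1)$ in distribution. If also $\lambda\I^{1/2}\to\infty$, then, in distribution,
\[
J\tilde J^{-1/2}(\hat\lambda-\lambda)\to\rN(0,1),\qquad 2(J/\tilde J)\{\ell(\hat\lambda)-\ell(\lambda)\}\to\chi^2_1 .
\]
\end{theorem}

The limits do not depend on the error distribution, even though the errors of strongly dominant units never average out. Some condition like continuity is needed: in Example~\ref{ex:star}, the data say nothing about $\lambda$ when $\eps_1=0$.

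\section{Final remarks}

Our results indicate that strongly dominant units change the distribution of the estimator of $\lambda$, but usually not that of statistics based on observed information. With bounded row sums and information of larger order than $n^{1/2}$, no restriction on column sums is needed. In practice, $\kappa$ can be evaluated over plausible parameter values as a diagnostic.

Some questions remain. We have not covered negative $\lambda$ when $W$ has complex eigenvalues, where $\tr(H^2)$ can be negative. Theorem~\ref{thm:nec} concerns conditional normality without regressors, and it does not rule out a normal marginal limit for $T$ under weaker conditions. Finally, we do not claim that the exponent $1/3$ in Theorem~\ref{thm:finite} is optimal.

\appendix
\section{Proofs}

Replacing $(W,\lambda)$ by $(W\I^{-1/2},\lambda\I^{1/2})$ changes neither the model, $T$, nor $\kappa$, and it makes $\I=1$. We do so in the proofs of Theorems~\ref{thm:finite}--\ref{thm:nec}. We also use Schur's inequality, which says that the sum of squared moduli of the eigenvalues of a matrix is at most its squared Frobenius norm.

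\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The eigenvalues of $G$ are $g_i=\omega_i/(1-\lambda\omega_i)$, and $\sum_i\omega_i=0$.

In setting (R) the $g_i$ are real, so $\tr(H^2)\ge0$. Also $g_i$ has the sign of $\omega_i$. Thus $\min_ig_i\le0\le\max_ig_i$, which gives $|\gamma|\le\max_i|g_i-\gamma|=\rho(H)$.

In setting (N), $G=\sum_{k\ge1}\lambda^{k-1}W^k$ is non-negative. Hence $\gamma\ge0$ and $\tr(H^2)=\sum_iH_{ii}^2+\sum_{i\ne j}G_{ij}G_{ji}\ge0$. Some $\omega_i$ has non-positive real part. Then so does $g_i$, and $|g_i-\gamma|\ge\gamma$. Finally, $G=W+\lambda WG$ and $\tr(W)=0$ give
\[
n\gamma=\lambda\tr(WH)=\lambda\sum_i\omega_i(g_i-\gamma)\le\sum_i|g_i-\gamma|\le n^{1/2}\|H\|_F .
\]

For (ii), let $h\gamma<1$ and $t=h/(1-h\gamma)$. Then
\[
I_n-(\lambda+h)W=(1-h\gamma)(I_n-tH)(I_n-\lambda W),\qquad r(\lambda+h)=(1-h\gamma)(r-td).
\]
With $A=\|d\|^2/\hat\sigma^2$, it follows that
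\begin{equation}\label{eq:exact}
\ell(\lambda+h)-\ell(\lambda)=\log\det(I_n-tH)-\frac n2\log\Big(1-\frac{2tS-t^2A}{n}\Big).
\end{equation}
For every $\lambda$, the vectors $r$ and $d$ span the same space as $MY$ and $MWY$. So $\ell$ is smooth on $\Lambda$ and $A>0$. Since $\tr(H)=0$, \eqref{eq:exact} gives $\ell''(\lambda)=-\tr(H^2)-A=-J<0$ whenever $S=0$. Therefore $\ell'$ has at most one zero in the interval $\Lambda$, and it changes sign from positive to negative there.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
By the singular value decomposition, $V$ is distributed as a sum of terms $(a_k+s_kZ_k)^2$ with independent standard normal $Z_k$, where $s_k=0$ is allowed. For $t>0$,
\[
\E e^{-t(a+sZ_1)^2}=(1+2ts^2)^{-1/2}\exp\{-ta^2/(1+2ts^2)\}\le\{1+2t(a^2+s^2)\}^{-1/2},
\]
because $e^y\ge(1+2y)^{1/2}$. Multiplying these bounds gives $\E e^{-tV}\le(1+2t)^{-1/2}$. Markov's inequality with $t=1/(2x)$ proves the first claim. Consequently, for $\eta>0$,
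\begin{equation}\label{eq:negmom}
\E\{V^{-2}1(V>\eta)\}\le\int_\eta^\infty2x^{-3}\pr(V\le x)\,dx\le C\eta^{-3/2}.
\end{equation}

We may assume $0<\Delta\le1$. Put $\eta=\Delta^{2/3}$ and $\psi=\chi\chi_0$, where $\chi_0$ is zero on $(0,\eta]$, one on $[2\eta,\infty)$, and linear in between. Then $|x\psi'(x)|\le3$. Replacing $\chi$ by $\psi$ changes the expectation in the lemma by at most $\pr(V\le2\eta)\le C\Delta^{1/3}$.

Let $f$ be the bounded solution of $f'(x)-xf(x)=1(x\le z)-\Phi(z)$. It satisfies $|f|\le1$ and $|f'|\le1$ \citep[Lemma~2.3]{cgs}. For $x>|z|$ we have $f(x)=\Phi(z)\Phi(-x)/\Phi'(x)$, and the bound $\Phi(-x)/\Phi'(x)\ge x/(1+x^2)$ gives $|f'(x)|\le1/(1+x^2)$. The same holds for $x<-|z|$ by symmetry. Thus $|xf'(x)|\le1+|z|$ for all $x$.

Define $D=Z^\tsp BU-c$ and $R=U^\tsp BU/V^{1/2}$. Since $BU=Bm+B^2Z$ and $\|U\|\le V^{1/2}$,
\[
\E D^2\le\|Bm\|^2+2\|B^2\|_F^2+\{\tr(B^2)-c\}^2\le2\Delta^2,\qquad \E R^2\le\E\|BU\|^2\le\Delta^2 .
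\]
With gradients taken with respect to $Z$,
\[
U^\tsp\nabla(Z^\tsp U)=V+D,\qquad U^\tsp\nabla V=2V^{1/2}R,\qquad U^\tsp\nabla T_0=V^{1/2}\{1+(D-T_0R)/V\}.
\]
The function $F=f(T_0)\psi(V)V^{-1/2}$ is bounded and locally Lipschitz, with a gradient of polynomial growth. Integration by parts gives $\E[\{Z^\tsp U-\tr(B)\}F]=\E(U^\tsp\nabla F)$. Written out, this is
\[
\E[\psi(V)\{T_0f(T_0)-f'(T_0)\}]
=\E\Big[\frac{\psi(V)f'(T_0)(D-T_0R)+f(T_0)\{2V\psi'(V)-\psi(V)\}R}{V}\Big].
\]
By the Cauchy--Schwarz inequality and \eqref{eq:negmom}, the right-hand side is at most $C(1+|z|)\Delta\eta^{-3/4}=C(1+|z|)\Delta^{1/2}$ in absolute value. This proves the bound for $|z|\le z_0=\Delta^{-1/6}$. For $|z|>z_0$, use monotonicity in $z$, the bound at $\pm z_0$, and $\Phi(-z_0)\le z_0^{-2}=\Delta^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We may assume $\kappa$ is smaller than any given absolute constant. Apply Lemma~\ref{lem:stein} with $Z=\eps$, $c=\tr(H^2)$, and $\Delta=\kappa$. Let $v=\|M\eps\|^2/n$. Since $MU=U$, we have $S=\eps^\tsp U/v$ and $J=\|U\|^2/v+c$. Hence
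\begin{equation}\label{eq:TT0}
T=\vartheta\{T_0+\tr(B)V^{-1/2}\},
\end{equation}
where $\vartheta$ lies between $v^{-1}$ and $v^{-1/2}$. Now $|\tr(B)|\le\kappa$, and $\E(v-1)^2=\{2(n-p)+p^2\}/n^2\le2\kappa^2$. Outside an event of probability $C\kappa^{1/3}$ we therefore have $|v-1|\le\kappa^{1/2}$ and $V\ge\kappa^{2/3}$. On that complement, $|\vartheta-1|\le C\kappa^{1/2}$ and $|\tr(B)|V^{-1/2}\le\kappa^{2/3}$. The result follows from the lemma with $\chi=1$, since $\sup_z|\Phi(az+a')-\Phi(z)|\le C(|a-1|+|a'|)$ when $|a-1|\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lik}]
By \eqref{eq:TT0}, $(T,J)=(T_0,V)+o_p(1)$. Lemma~\ref{lem:stein} gives tightness in $\R\times(0,\infty)$. Applied to small multiples of smooth, non-negative, compactly supported $\chi$, it also shows that every limit point has the stated product form.

Next, $c\le\|B\|_F^2+\kappa\le1-c+\kappa$, so $\E\|U\|^2=1-c\ge1/3$ for large $n$. The first claim of Lemma~\ref{lem:stein}, applied to $\|U\|^2$, then gives
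\begin{equation}\label{eq:tight}
S=O_p(1),\qquad A=O_p(1),\qquad 1/A=O_p(1).
\end{equation}
The proof of \eqref{eq:equiv} uses only \eqref{eq:tight}, $\kappa\to0$, and the condition on $\lambda$.

With probability tending to one, $S^2<nA$. This says $r$ and $d$ are linearly independent, so Lemma~\ref{lem:basic}(ii) applies. Also $\rho(H)^2\le\|H^2\|_F\le\kappa$, so $|\gamma|\le\kappa^{1/2}$ and $\rho(G)\le2\kappa^{1/2}$. Since $1-(\lambda+h)\omega_i=(1-\lambda\omega_i)(1-hg_i)$, the set $\Lambda-\lambda$ eventually contains any given bounded interval. In setting (N) this uses that the rescaled $\lambda$ tends to infinity.

We have $|\tr(H^3)|\le\|B^2\|_F\|B\|_F+\kappa\le2\kappa$. For $k\ge4$, Schur's inequality for $H^2$ gives $|\tr(H^k)|\le\rho(H)^{k-4}\|H^2\|_F^2\le\kappa^{k/2}$. Therefore
\[
\log\det(I_n-tH)=-\sum_{k\ge2}t^k\tr(H^k)/k=-ct^2/2+o(1),
\]
uniformly on bounded sets of complex $t$. Together with \eqref{eq:exact}, \eqref{eq:tight}, and $\gamma\to0$, this gives
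\[
\ell(\lambda+h)-\ell(\lambda)=hS-h^2J/2+o_p(1),
\]
uniformly on bounded sets of complex $h$. By Cauchy's formula the expansion can be differentiated twice. Since $J\ge A$, it follows that with probability tending to one $\ell'$ has a zero $\hat\lambda=\lambda+S/J+o_p(1)$. By Lemma~\ref{lem:basic}, it is the unique maximizer, and $J(\hat\lambda)=-\ell''(\hat\lambda)=J+o_p(1)$. This proves \eqref{eq:equiv}.

The limit points of $\hat\lambda-\lambda$ are thus laws of $Z_0V_0^{-1/2}$, where $Z_0\sim\rN(0,1)$ is independent of a limit $V_0$ of $V$. By uniqueness of Laplace transforms, such a law is $\rN(0,1)$ if and only if $V_0=1$ almost surely. Gaussian quadratic polynomials with bounded second moments have bounded moments of every order. So $V\to1$ in probability if and only if $\operatorname{var}(V)\to0$. Finally,
\[
2\|B\|^4\le\operatorname{var}(V)=2\|B^\tsp B\|_F^2+4\|B^\tsp m\|^2\le4\|B\|^2 . \qedhere
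\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Sufficiency is part of Theorem~\ref{thm:lik}. For necessity, let $S_0=\eps^\tsp H\eps$ and $V=\|H\eps\|^2+\tr(H^2)$, so that $(S,J)=(S_0,V)+o_p(1)$. By assumption, every limit point of $(S_0,V)$ is the law of $(Z_0V_0^{1/2},V_0)$, with $Z_0\sim\rN(0,1)$ independent of $V_0$. All moments of $S_0$ and $V$ are bounded, so $\E(S_0^2V)-\E(V^2)\to0$.

Now $\E S_0=0$ and $\E S_0^2=\E V=1$. The formulas for second and third cumulants of Gaussian quadratic forms give
\begin{align*}
\E(S_0^2V)-\E(V^2)&=2\tr\{(H+H^\tsp)^2H^\tsp H\}-2\tr\{(H^\tsp H)^2\}\\
&=2\|H^2\|_F^2+4\tr(H^3H^\tsp).
\end{align*}
Write $H=H_+-H_-$ in terms of its elementwise positive and negative parts. Both have Frobenius norm at most one. Since $G$ is non-negative, $H_-$ is diagonal with $\|H_-\|\le\gamma$, and $\gamma\le n^{-1/2}$ by Lemma~\ref{lem:basic}. Expand $\tr(H^3H^\tsp)$ into sixteen terms. The one containing only $H_+$ is non-negative, and each of the others is at most $\gamma$ in absolute value. Hence $\tr(H^3H^\tsp)\ge-15n^{-1/2}$, and it follows that $\|H^2\|_F\to0$.
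\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
We use the identity
\begin{equation}\label{eq:telescope}
H^k-B^k=\sum_{i=0}^{k-1}B^iPH^{k-i}.
\end{equation}

For (i), rescale so that $\I=1$. Then $\|B^2\|_F$ and $\|Bm\|$ are at most $\|H\|$, and $\|H^2\|_F\le\|H\|(1+p^{1/2}\|H\|)\le2\|H\|$. Each term in \eqref{eq:telescope} has rank at most $p$ and norm at most $\|H\|^k\le\|H\|$. The first two terms in \eqref{eq:kappa} thus sum to at most $(4+6p)\|H\|\le6x$.

For (ii), note that $|P_{ij}|\le c_1/n$ and $p\le c_1$. It follows that $\|H\|_\infty$, $\|B\|_\infty$, and $\|m\|_\infty$ are at most $C$. Any matrix $Q\in\R^{n\times n}$ satisfies $\|Q\|_F\le n^{1/2}\|Q\|_\infty$ and
\begin{equation}\label{eq:diag}
\sum_j|(PQ)_{jj}|\le c_1\|Q\|_\infty .
\end{equation}
So the numerator of the first term in \eqref{eq:kappa} is at most $Cn^{1/2}$. By \eqref{eq:telescope} and \eqref{eq:diag}, $|\tr(H^k)-\tr(B^k)|\le C$ for $k\le3$. Since $1\le\I\le Cn$, every term in \eqref{eq:kappa} is at most $Cn^{1/2}/\I$.

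For (iii), we have $G^2=\sum_{k\ge2}(k-1)\lambda^{k-2}W^k$. Choose an integer $k_0\le C\log n$ such that the terms with $k>k_0$ have a sum with $\|\cdot\|_\infty$ at most $n^{-1/2}$. The remaining terms have a sum that is elementwise between $0$ and $c_1k_0G$. Hence $\|G^2\|_F\le C\log(n)\|G\|_F+1$. By Lemma~\ref{lem:basic}, $\|G\|_F\le2\|H\|_F$. Because $H^2=G^2-2\gamma H-\gamma^2I_n$, the same lemma gives
\[
\|H^2\|_F\le C\log(n)\|H\|_F+1+3n^{-1/2}\|H\|_F^2 .
\]
The claim follows from $\I^{1/2}\ge\|H\|_F\ge\|W\|_F$ and $1\le\|W\|_F\le n^{1/2}$.
\end{proof}

For non-normal errors we need a replacement for the first claim of Lemma~\ref{lem:stein}.

\begin{lemma}\label{lem:small}
For errors as in Theorem~\ref{thm:nonnormal}, there is a function $\omega$ with $\omega(y)\to0$ as $y\to0$ such that $\pr(\|U\|\le y)\le\omega(y)$ for every $U=w+K\eps$, of any dimensions, with $\E\|U\|^2=1$.
\end{lemma}

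\begin{proof}
First consider a scalar $L=a_0+a^\tsp\eps$ with $\E L^2=1$, and let $y\le1/4$. If $\|a\|^2\le y$, Chebyshev's inequality gives $\pr(|L|\le y)\le3y$. Otherwise, the event $|L|\le y$ confines $a^\tsp\eps/\|a\|$ to a fixed interval of length at most $2y^{1/2}$. If some $|a_j|\ge y^{1/4}\|a\|$, then given the other errors it confines $\eps_j$ to an interval of length at most $2y^{1/4}$. This has uniformly small probability, since the distribution function is uniformly continuous. If there is no such $j$, the Berry--Esseen theorem bounds the probability by a constant times $y^{1/4}$. Thus $\omega_0(y)=\sup_L\pr(|L|\le y)\to0$.

In general, let $\xi$ be an independent standard normal vector. Then $\pr(|\xi^\tsp U|\le\|U\|\mid U)\ge2/3$. Also $\tau^2=\E\{(\xi^\tsp U)^2\mid\xi\}$ is a non-negative quadratic form in $\xi$ with mean one, so $\pr(\tau^2\le y)\le(ey)^{1/2}$ by Lemma~\ref{lem:stein}. Therefore
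\[
\pr(\|U\|\le y)\le\tfrac32\pr(|\xi^\tsp U|\le y)\le\tfrac32\{(ey)^{1/2}+\omega_0(y^{1/2})\}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonnormal}]
Constants may now depend on $c_1$ and the error distribution, and we do not rescale $W$.

\emph{Step 1: reduction.} Let $\mu_k=\E\eps_1^k$ and $\zeta_i=\eps_i^2-1-\mu_3\eps_i$. Then $\zeta_i$ is uncorrelated with $\eps_i$ and has variance $\nu^2=\mu_4-1-\mu_3^2$, which is positive by continuity. Let $K$ be $B$ with its diagonal set to zero, $w=m+\mu_3b$, and $c_+=\max\{\tr(K^2),0\}$. The norms $\|K\|_\infty$, $\|w\|_\infty$, and $\|b\|_\infty$ are bounded. By \eqref{eq:telescope} and \eqref{eq:diag},
\[
\tr(K^2)=\tr(B^2)-\|b\|^2=\sum_{i\ne j}G_{ij}G_{ji}+O(1).
\]
The sum is non-negative, so $c_+=\tr(K^2)+O(1)$ and $\tr(H^2)=c_++\|b\|^2+O(1)$. Define
\[
U_*=w+K\eps,\qquad S_*=\eps^\tsp U_*+b^\tsp\zeta,\qquad V_*=\|U_*\|^2+\nu^2\|b\|^2+c_+ .
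\]
Since $\nu>0$, the ratio $\E V_*/\I$ is bounded away from zero and infinity. Also $\E S_*^2=O(\I)$.

Exactly, $S=\{S_*+\tr(B)\}/v$, where $v=\|M\eps\|^2/n\to1$ in probability and $\tr(B)=O(1)$. Because $\|P\eps\|=O_p(1)$, the law of large numbers gives $\hat\mu_k\to\mu_k$ for $k=3,4$. The $i$th element of $d/\sigma$ is $u_i+b_i\eps_i$, where $u=m+K\eps$. The sums $\sum_ib_i\eps_iu_i$, $\sum_ib_i^2(\eps_i^2-1)$, and $\sum_ib_i^2\eps_i$ have mean zero and variance $O(\I)$. Hence
\[
\tilde J=\|u\|^2+2\mu_3b^\tsp u+(\mu_4-1)\|b\|^2+c_++o_p(\I)=V_*+o_p(\I).
\]
By Lemma~\ref{lem:small}, with the constant in $V_*$ treated as an extra squared coordinate, $\I/V_*=O_p(1)$. For the first claim it is thus enough to show $S_*/V_*^{1/2}\to\rN(0,1)$.

\emph{Step 2: replacing the errors with little influence.} Let $K_j$ be the $j$th column of $K$, and $\mathcal{D}=\{j:\|K_j\|^2>\I^{3/4}\}$. Since $\|K\|_F^2\le\I$, we have $|\mathcal{D}|\le\I^{1/4}$. Define $U^\dagger$, $S^\dagger$, and $V^\dagger$ like $U_*$, $S_*$, and $V_*$, but with $(\eps_j,\zeta_j)$ replaced by $(Z_j,\nu Z_j')$ for $j\notin\mathcal{D}$. Here all $Z_j$ and $Z_j'$ are independent standard normal variables, independent of $\eps$. We claim that $(S_*/\I^{1/2},V_*/\I)$ and $(S^\dagger/\I^{1/2},V^\dagger/\I)$ have the same weak limits along any subsequence.

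Subtract $\sum_{j\notin\mathcal{D}}\|K_j\|^2(\eps_j^2-1)$ from $V_*$, and the corresponding sum from $V^\dagger$. These sums have variance $O(\I^{7/4})$, so the limits are unaffected. The pair is now an affine function of each $(\eps_j,\zeta_j)$, $j\notin\mathcal{D}$, because $K$ has zero diagonal. Its matrix of coefficients $A_j$ has the non-zero elements
\[
\I^{-1/2}\Big\{w_j+\sum_k(K_{jk}+K_{kj})\eps_k\Big\},\qquad \I^{-1/2}b_j,\qquad 2\I^{-1}K_j^\tsp\Big(w+\sum_{k\ne j}K_k\eps_k\Big).
\]
Whichever of the other errors have been replaced,
\[
\E\|A_j\|_F^2\le a_j=C\Big(w_j^2+b_j^2+\sum_kK_{jk}^2+\|K_j\|^2\Big)/\I .
\]
These bounds satisfy $\sum_ja_j\le C$ and $\max_{j\notin\mathcal{D}}a_j\le C\I^{-1/4}$.

Choose $q\in(2,3]$ with $\E|\eps_1|^{2q}<\infty$. The elements of $A_j$ are affine in independent variables, so Rosenthal's inequality gives $\E\|A_j\|_F^q\le Ca_j^{q/2}$. Replace the pairs one at a time, and take any test function with bounded derivatives up to order three. The first two moments of $(\eps_j,\zeta_j)$ and $(Z_j,\nu Z_j')$ agree, and both pairs are independent of $A_j$. By Taylor's theorem, the expectation changes in total by at most $C\sum_{j\notin\mathcal{D}}a_j^{q/2}\to0$. This proves the claim.

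\emph{Step 3: conditioning on the remaining errors.} Each $U_j^\dagger$ has a bounded second moment and is independent of $\eps_j$. So the coordinates in $\mathcal{D}$ contribute $O_p(|\mathcal{D}|)=o_p(\I^{1/2})$ to $S^\dagger$ and to $V^\dagger$. Removing them leaves $\tilde Z^\tsp\tilde U$ and $\tilde V=\|\tilde U\|^2+c_+$, where
\[
\tilde Z=(Z_j,Z_j')_{j\notin\mathcal{D}},\qquad \tilde U=(U_j^\dagger,\nu b_j)_{j\notin\mathcal{D}}=\tilde m+\tilde B\tilde Z .
\]
Here $\tilde m$ is an affine function of $\eps_{\mathcal{D}}=(\eps_j)_{j\in\mathcal{D}}$. The matrix $\tilde B$ is the principal submatrix of $K$ outside $\mathcal{D}$, padded with zeros, so $\tr(\tilde B)=0$. The bounded row sums give
\[
\|\tilde B^2\|_F\le Cn^{1/2},\qquad \E\|\tilde B\tilde m\|^2\le Cn,\qquad |\tr(\tilde B^2)-c_+|\le C(1+|\mathcal{D}|).
\]

Now $\E(V^\dagger\mid\eps_{\mathcal{D}})$ is the squared norm of an affine function of $\eps_{\mathcal{D}}$ plus a non-negative constant, and its mean is $\E V_*$. It exceeds $\tilde\I=\E(\tilde V\mid\eps_{\mathcal{D}})$ by $O_p(|\mathcal{D}|)$. Lemma~\ref{lem:small} therefore gives $\I/\tilde\I=O_p(1)$. Apply Lemma~\ref{lem:stein} conditionally on $\eps_{\mathcal{D}}$, after dividing $\tilde U$ by $\tilde\I^{1/2}$ and $c_+$ by $\tilde\I$. We may take $\Delta=O_p(n^{1/2}/\I)=o_p(1)$. It follows that $\I/\tilde V=O_p(1)$ and $\tilde Z^\tsp\tilde U/\tilde V^{1/2}\to\rN(0,1)$. Hence $S^\dagger/(V^\dagger)^{1/2}\to\rN(0,1)$. By Step 2 and the continuous mapping theorem, $S_*/V_*^{1/2}$ has the same limit.

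\emph{Step 4: the estimator.} By Proposition~\ref{prop:kappa}(ii), $\kappa\to0$. After rescaling, \eqref{eq:tight} holds by Step 1 and by Lemma~\ref{lem:small} applied to $m+B\eps$. The proof of Theorem~\ref{thm:lik} then gives, on the original scale,
\[
\hat\lambda-\lambda=S/J+o_p(\I^{-1/2}),\qquad 2\{\ell(\hat\lambda)-\ell(\lambda)\}=S^2/J+o_p(1).
\]
Since $J/\I$, $\tilde J/\I$, and their reciprocals are $O_p(1)$, the last two claims follow from the first.
\end{proof}

\end{document}
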